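\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{recurrence}[theorem]{Recurrence}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\GS}{\hat S}
\newcommand{\Gn}{\hat n}

\title{A Short Proof of the Sharp Bounds on\\ Davenport-Schinzel Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_s(n)$ be the greatest length of a sequence on $n$ symbols that has no immediate repetitions and no alternating subsequence of length $s+2$. This function governs the complexity of lower envelopes. Pettie completed the determination of its asymptotics by settling the odd orders $s\ge5$. His argument analyzes the derivation tree of a sequence and, to be sharp at order 5, an ensemble of superimposed derivation trees.

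We give a short proof of the whole theorem that uses no derivation trees. Their role is taken by a comparison of two distances, and the main structural lemma becomes a cycle of four inequalities. One induction then covers even and odd orders alike, order 5 included. We also prove all of the matching lower bounds.
\end{abstract}

\section{Introduction}

Take $n$ continuous functions on the real line, any two of which agree at no more than $s$ points, and list from left to right the functions that attain the pointwise minimum. Neighboring entries of the list differ, and the list has no subsequence $abab\cdots$ of length $s+2$. Such lists are called \emph{Davenport-Schinzel sequences} of order $s$~\cite{DS65}. It is classical that all of them arise in this way, so their maximum length $\lambda_s(n)$ is also the maximum complexity of a lower envelope. See~\cite{SA95} for this equivalence and its many applications. The growth of $\lambda_s(n)$ is now known for each fixed $s$, and our purpose is to derive it with little machinery.

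\subsection{Sequence Notation and Terminology}

A sequence $S$ has length $|S|$ and uses $\|S\|$ distinct symbols. To \emph{project} $S$ onto a set of symbols is to erase all the others. A \emph{run} is a maximal substring of equal symbols. We say that $S$ has \emph{order $s$} if its projection onto any two symbols has at most $s+1$ runs. In particular, order $0$ means $\|S\|\le1$. A \emph{repeat} is a pair of equal adjacent entries, and a sequence with no repeats is \emph{2-sparse}. Thus $\lambda_s(n)$ is the maximum length of a 2-sparse sequence of order $s$ on at most $n$ symbols. A \emph{block} is a string of distinct symbols, possibly empty. An \emph{$m$-block sequence} is a concatenation of $m$ blocks, numbered $0,\ldots,m-1$. Logarithms are binary, and implied constants may depend on $s$.

We use Nivasch's version~\cite{Niv10} of Ackermann's function and its inverse:
\begin{gather*}
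A_1(j)=2j,\qquad A_i(0)=1,\qquad A_i(j)=A_{i-1}(A_i(j-1))\qquad(i\ge2),\\
\alpha(n)=\min\{i\ge1 : A_i(3)\ge n\}.
\end{gather*}
This table is nondecreasing in both arguments, with $A_2(j)=2^j$ and $A_i(2)=4$. Hence $A_{i+1}(3)=A_i(4)$, and $A_i(j+1)\ge2^{A_i(j)}$ for $i\ge3$. None of our bounds is affected if $\alpha$ changes by $O(1)$.\footnote{Pettie~\cite{Pet15a} inverts $a_{i,3}$, where $a_{1,j}=2^j$, $a_{i,1}=2$, and $a_{i,j}=y\,a_{i-1,y}$ with $y=a_{i,j-1}$. Induction gives $a_{i,j}\ge A_{i+1}(j)$. Also, $a_{i,j}$ is the number $B_3(i,j)$ of Section~\ref{sec:three}, so Lemma~\ref{lem:size} gives $a_{i,3}\le A_{i+3}(48)\le A_{i+5}(3)$. The two inverses therefore differ by at most 5.}

\subsection{A Brief History of $\lambda_s$}

Orders 1 and 2 were settled in the original paper~\cite{DS65}. Hart and Sharir~\cite{HS86} proved $\lambda_3(n)=\Theta(n\alpha(n))$, and the leading constant 2 is due to Klazar~\cite{Kla99} (upper bound) and Nivasch~\cite{Niv10} (lower bound). Agarwal, Sharir, and Shor~\cite{ASS89} determined $\lambda_4$ and gave lower bounds for all even orders, which Nivasch later matched. Pettie~\cite{Pet15a} settled the odd orders $s\ge5$ and reduced the error term at order 3 to $O(n)$. He generalized and simplified his analysis in~\cite{Pet15b}, where it still rests on derivation trees. These last two papers are the closest to ours.

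\subsection{New Results}

Our contribution is a new proof of the following theorem. No earlier bound on $\lambda_s$ is assumed.

\begin{theorem}[Pettie~\cite{Pet15a}, completing~\cite{DS65,HS86,ASS89,Kla99,Niv10}]\label{thm:main}
Fix $s\ge1$ and put $t=\floor{(s-2)/2}$. Then
\[
\lambda_s(n)=\begin{cases}
n & s=1,\\
2n-1 & s=2,\\
2n\alpha(n)\pm O(n) & s=3,\\
\Theta(n2^{\alpha(n)}) & s=4,\\
\Theta(n\alpha(n)2^{\alpha(n)}) & s=5,\\
n\cdot2^{\alpha^t(n)/t!\,\pm\,O(\alpha^{t-1}(n))} & s\ge6.
\end{cases}
\]
\end{theorem}

We keep the decomposition into local, first, middle, and last symbols from~\cite{HS86,ASS89,Niv10}. We also keep Pettie's strategy, which is to show that middle symbols are pairwise nested apart from a few exceptions, and to count the exceptions by a second recurrence. His exceptions, the \emph{feathers} and \emph{double-feathers}, are defined by their positions in derivation trees. The new ingredient here is a direct substitute for them, the \emph{leap}. Both the nesting property and the counting recurrence for leaps take a paragraph to prove. A separate upper bound argument for order 5 is no longer needed, and the constant 2 at order 3 comes from the same count. An inductive hypothesis with the same error term at every order removes most of the calculation.

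The lower bounds use composition and shuffling, as in~\cite{ASS89,Niv10,Pet15a}. At even orders the construction is essentially Nivasch's. At order 5 it is a one-sided form of Pettie's three-fold composition, padded with blanks so that all blocks have equal length. At order 3 it is a variant of Nivasch's construction, written in the manner of the live and dead blocks of~\cite{Pet15b}.

\subsection{Organization}

Section~\ref{sec:tour} outlines the upper bound, and Section~\ref{sec:basic} collects standard facts. Leaps are introduced in Section~\ref{sec:leaps}. The upper bounds of Theorem~\ref{thm:main} are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:discussion} closes with a question.

\section{A Tour of the Proof}\label{sec:tour}

Think of $\mu_{s,i}$ as the number of occurrences per symbol in an order-$s$ sequence whose block count is limited by row $i$ of Ackermann's function. Cut the sequence into intervals and contract each interval to one block. The contraction has so few blocks that row $i-1$ applies, so a symbol meets about $\mu_{s,i-1}$ intervals. In its first and last intervals it belongs to a sequence of order $s-1$, and in the others to a sequence of order $s-2$. This gives Nivasch's estimate $\mu_{s,i}\approx2\mu_{s-1,i}+\mu_{s-2,i}\,\mu_{s,i-1}$.

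Pettie observed that if two symbols surround an interval in the nested pattern $ab\cdots ba$, their order inside it is at most $2t$. For odd $s$ this is $s-3$ rather than $s-2$. The only alternative to nesting is the pattern $a^+b^+\cdots a^+b^+$. Seen from the interval, every $a$ on the left is then farther away than every $b$ on the left, while every $a$ on the right is nearer than every $b$ on the right. So one of the two symbols is lopsided: its nearest occurrence on one side is at least as distant as its farthest occurrence on the other. We call this a leap.

With a suitable notion of distance, leaps add under decomposition rather than multiply. There are consequently only $\rho_{s,i}=O(i^{s-2})$ leaps per symbol in each direction, and we obtain
\[
\mu_{s,i}=2\mu_{s-1,i}+2\rho_{s,i-1}\,\mu_{s-2,i}+\mu_{2t,i}\,\mu_{s,i-1}.
\]
At $s=4$ this reads $\mu_{4,i}=2\mu_{4,i-1}+\operatorname{poly}(i)$, and at $s=5$ it reads $\mu_{5,i}=2\mu_{5,i-1}+O(2^i)$. The solutions are $O(2^i)$ and $O(i2^i)$.

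\section{Basic Upper Bounds}\label{sec:basic}

\subsection{Sequence Decomposition}

Let $S=S_0S_1S_2\cdots$ be cut into \emph{intervals}, which are arbitrary substrings. A symbol is \emph{local} if it meets just one interval and \emph{global} otherwise. Let $\Gn$ be the number of global symbols. A global symbol of $S_q$ is \emph{first} there if it does not occur before $S_q$, \emph{last} if it does not occur after $S_q$, and \emph{middle} otherwise. The \emph{contraction} $\GS$ is the blocked sequence whose block $q$ keeps from $S_q$ one occurrence of each global symbol. It is a subsequence of $S$, so it inherits the order of $S$.

\begin{lemma}\label{lem:standard}
If $S$ has order $s\ge2$, the projections of $S_q$ onto its first, last, and middle symbols have orders $s-1$, $s-1$, and $s-2$, respectively.
\end{lemma}

\begin{proof}
An alternation in $S_q$ extends by one entry to the right if both of its symbols occur after $S_q$, and by one entry to the left if both occur before $S_q$.
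\end{proof}

\subsection{Orders 1 and 2}

\begin{lemma}[\cite{DS65}]\label{lem:small}
For $n\ge1$ we have $\lambda_1(n)=n$ and $\lambda_2(n)=2n-1$. An $m$-block sequence on $n$ symbols has length at most $n+m$ if it has order 0 or 1, and at most $2n+m$ if it has order 2.
\end{lemma}

\begin{proof}
In a 2-sparse sequence, a symbol that occurs twice creates $aba$, so $\lambda_1(n)\le n$. At order 2, the symbol $b$ that is introduced last occurs only once, since otherwise we get $abab$. Deleting $b$ and at most one neighbor leaves a 2-sparse sequence, so $\lambda_2(n)\le\lambda_2(n-1)+2$, with $\lambda_2(1)=1$. The sequences $12\cdots n$ and $12\cdots n\cdots21$ attain these bounds. Finally, an $m$-block sequence has fewer than $m$ repeats.
\end{proof}

\section{Leaps}\label{sec:leaps}

For integers $x,y\ge0$ define the distance
\[
\delta(x,y)=\min\{\ell\ge0 : \floor{x/3^\ell}=\floor{y/3^\ell}\}.
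\]
It is monotone: if $x\le x'\le y'\le y$ then $\delta(x',y')\le\delta(x,y)$.

\begin{definition}
Let a symbol of a blocked sequence occur in the blocks $x_1<\cdots<x_k$. Its occurrence in block $x_r$ is
\begin{align*}
\text{a \emph{right leap}}&\quad\text{if } r<k \text{ and } \delta(x_r,x_{r+1})\ge\delta(x_1,x_r),\\
\text{a \emph{left leap}}&\quad\text{if } r>1 \text{ and } \delta(x_{r-1},x_r)\ge\delta(x_r,x_k).
\end{align*}
When a sequence $S$ is cut into intervals, a middle symbol of $S_q$ is \emph{wild} there if its occurrence in block $q$ of $\GS$ is a leap of either kind, and \emph{tame} otherwise.
\end{definition}

\begin{lemma}[Nesting]\label{lem:nest}
Any two tame symbols of $S_q$ can be named $a$ and $b$ so that the subsequence $ab$ occurs before $S_q$ and the subsequence $ba$ occurs after it.
\end{lemma}

\begin{proof}
Both symbols occur on both sides of $S_q$. Name them so that $ab$ occurs before $S_q$, and suppose the lemma fails. Then $ba$ does not occur after $S_q$. Hence $ab$ does, and hence $ba$ does not occur before $S_q$. The pattern is therefore $a^+b^+\,S_q\,a^+b^+$.

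Let $p$ index the last interval before $S_q$ containing $a$, and $l$ the very last interval containing $a$. Let $f$ index the very first interval containing $b$, and $u$ the first interval after $S_q$ containing $b$. The pattern gives $p\le f<q<l\le u$. In block $q$ of $\GS$, the occurrence of $a$ is not a left leap and that of $b$ is not a right leap. Thus
\[
\delta(f,q)\le\delta(p,q)<\delta(q,l)\le\delta(q,u)<\delta(f,q),
\]
which is absurd.
\end{proof}

The symbols of each interval now fall into five classes.

\begin{lemma}\label{lem:classes}
Let $S$ have order $s\ge3$ and $n$ symbols, and let $t=\floor{(s-2)/2}$. The projections of the intervals $S_q$ onto the five classes satisfy the following.
\begin{center}\upshape
\begin{tabular}{lll}
class & order of each projection & alphabet sizes, summed over $q$\\ \hline
local & $s$ & $n-\Gn$\\
first & $s-1$ & $\Gn$\\
last & $s-1$ & $\Gn$\\
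wild & $s-2$ & at most the number of leaps in $\GS$\\
tame & $2t$ & at most $|\GS|$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Everything but the order $2t$ follows from the definitions and Lemma~\ref{lem:standard}. Suppose two tame symbols, named as in Lemma~\ref{lem:nest}, form an alternation of length $2t+2$ in $S_q$. If it is $ab\cdots ab$, extend it by $ab$ on the left and $a$ on the right. If it is $ba\cdots ba$, extend it by $a$ on the left and $ba$ on the right. In both cases $S$ has an alternation of length $2t+5\ge s+2$, a contradiction.
\end{proof}

\section{Recurrences for All Orders}\label{sec:upper}

Write $\phi(S)$ for the number of right leaps in a blocked sequence $S$. When there are $3^h$ blocks, the reflection $x\mapsto3^h-1-x$ preserves $\delta$. The left leaps of $S$ are then the right leaps of its reversal, so our bounds on $\phi$ apply to them too.

\begin{recurrence}\label{rec:leaps}
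Cut a $3^h$-block sequence $S$ into intervals of $3^g$ blocks each, where $0\le g\le h$. Let $S_q^{\rm local}$ and $S_q^{\rm first}$ be the projections of $S_q$ onto its local and first symbols, each viewed as a $3^g$-block sequence. Then
\[
\phi(S)\le\sum_q\phi(S_q^{\rm local})+\sum_q\phi(S_q^{\rm first})+\phi(\GS).
\]
\end{recurrence}

\begin{proof}
Block $x$ lies in interval $\bar x=\floor{x/3^g}$, and
\begin{equation}\label{eq:shift}
\delta(\bar x,\bar y)=\max\{0,\ \delta(x,y)-g\}.
\end{equation}
Renumbering the blocks of one interval from 0 does not change the distances among them. The first sum therefore counts the right leaps of local symbols.

Consider a right leap of a global symbol, so that $\delta(x_r,x_{r+1})\ge\delta(x_1,x_r)$. By~\eqref{eq:shift} we also have $\delta(\bar x_r,\bar x_{r+1})\ge\delta(\bar x_1,\bar x_r)$. Put $q=\bar x_r$. If $\bar x_{r+1}=q$, this forces $\bar x_1=q$, and the occurrence is a right leap of $S_q^{\rm first}$. Otherwise the symbol has a right leap in block $q$ of $\GS$. That leap is charged only once, since $x_r$ is then the symbol's last block in $S_q$.
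\end{proof}

\subsection{Analysis of the Recurrences}

Add a row $A_0(j)=2$ to Ackermann's function. Then for all $i,j\ge1$,
\begin{equation}\label{eq:ack}
A_i(j)\le g+A_{i-1}(g),\qquad\text{where } g=A_i(j-1).
\end{equation}
Put $\rho_{2,i}=\mu_{0,i}=\mu_{1,i}=1$ and $\mu_{2,i}=2$. For $s\ge3$ put $\rho_{s,0}=\mu_{s,0}=9$ and, for $i\ge1$,
\begin{align}
\rho_{s,i}&=\rho_{s-1,i}+\rho_{s,i-1},\label{eq:rho}\\
\mu_{s,i}&=2\mu_{s-1,i}+2\rho_{s,i-1}\,\mu_{s-2,i}+\mu_{2t,i}\,\mu_{s,i-1}.\label{eq:mu}
\end{align}

\begin{lemma}\label{lem:main}
Let $i,j\ge0$. If $S$ has order $s$, $n$ symbols, and $m=3^h$ blocks, where $h\le A_i(j)$, then
\[
\phi(S)\le\rho_{s,i}\,n+3^jm\quad(s\ge2),\qquad\qquad |S|\le\mu_{s,i}\,(n+3^jm)\quad(s\ge0).
\]
\end{lemma}

\begin{proof}
We use lexicographic induction on $(s,i,j)$. For $s\le2$, apply Lemma~\ref{lem:small}, noting that $\phi(S)\le|S|-n$ because a last occurrence is never a right leap. Let $s\ge3$. If $i=0$ or $j=0$ then $m\le9$, so $\phi(S)\le|S|\le9n$, and both coefficients are at least 9.

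Now let $i,j\ge1$ and $g=A_i(j-1)$. If $h\le g$, the case $(s,i,j-1)$ applies. Otherwise cut $S$ into intervals of $3^g$ blocks. The inductive hypothesis applies with parameters $(i,j-1)$ to each projection of each interval. Within one class, the terms $3^{j-1}\cdot3^g$ add up to
\[
E=3^{j-1}m.
\]
The contraction has $3^{h-g}$ blocks, so by~\eqref{eq:ack} the hypothesis applies to it with parameters $(i-1,g)$. Since $3^g\cdot3^{h-g}=m\le E$, we get
\[
\phi(\GS)\le\rho_{s,i-1}\Gn+E,\qquad |\GS|\le\mu_{s,i-1}(\Gn+E).
\]
Recurrence~\ref{rec:leaps} and~\eqref{eq:rho} now give
\[
\phi(S)\le\big(\rho_{s,i}(n-\Gn)+E\big)+\big(\rho_{s-1,i}\Gn+E\big)+\big(\rho_{s,i-1}\Gn+E\big)=\rho_{s,i}\,n+3E.
\]
Likewise, Lemma~\ref{lem:classes} gives
\begin{align*}
|S|\le{}&\mu_{s,i}(n-\Gn+E) && \text{\{local\}}\\
&+2\mu_{s-1,i}(\Gn+E) && \text{\{first and last\}}\\
&+\mu_{s-2,i}\big(2(\rho_{s,i-1}\Gn+E)+E\big) && \text{\{wild\}}\\
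&+\mu_{2t,i}\big(\mu_{s,i-1}(\Gn+E)+E\big). && \text{\{tame\}}
\end{align*}
Each of the last three lines is at most $\Gn+2E$ times the corresponding term of~\eqref{eq:mu}. Hence $|S|\le\mu_{s,i}(n+3E)$.
\end{proof}

\begin{lemma}\label{lem:solve}
For $i\ge1$ we have $\rho_{3,i}=i+9$, $\rho_{s,i}=O(i^{s-2})$, $\mu_{4,i}=O(2^i)$, and $\mu_{5,i}=O(i2^i)$. For $s\ge6$ we have $\log\mu_{s,i}\le i^t/t!+O(i^{t-1})$.
\end{lemma}

\begin{proof}
The claims on $\rho$ follow by summing~\eqref{eq:rho}. Put $X_0=9$ and $X_k=2\mu_{s-1,k}+2\rho_{s,k-1}\mu_{s-2,k}$. Unrolling~\eqref{eq:mu} gives
\[
\mu_{s,i}=\sum_{k=0}^iX_k\prod_{\ell=k+1}^i\mu_{2t,\ell}.
\]
For $s=3$ the products equal 1, so $\mu_{3,i}=O(i^2)$. For $s=4$ and $s=5$ they equal $2^{i-k}$. At $s=4$ the $X_k$ grow polynomially, so $\mu_{4,i}=O(2^i)$. At $s=5$ we then have $X_k=O(2^k)$, so $\mu_{5,i}=O(i2^i)$.

For $s\ge6$, induction on $s$ gives $\log X_k\le k^t/t!+O(i^{t-1})$ and
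\[
\sum_{\ell=k+1}^i\log\mu_{2t,\ell}\le\sum_{\ell=k+1}^i\Big(\frac{\ell^{t-1}}{(t-1)!}+O(\ell^{t-2})\Big)=\frac{i^t-k^t}{t!}+O(i^{t-1}).
\]
Each of the $i+1$ summands is thus at most $2^{i^t/t!+O(i^{t-1})}$.
\end{proof}

\subsection{The Upper Bounds of Theorem~\ref{thm:main}}

We pass to 2-sparse sequences by decomposing once more, as Pettie does at order 5. Let $S$ be 2-sparse, with order $s\ge3$ and $n$ symbols, and put $i=\alpha(n)$. Make the first and the last occurrence of every symbol into intervals of length one, and make each remaining stretch of $S$ an interval. This gives fewer than $4n$ intervals. Append empty ones to reach $m=3^h$, the least power of 3 that is at least $4n$. Then $m<12n$ and $h\le\max\{n,6\}\le A_i(3)$.

Let $S_q$ have $w_q$ wild and $v_q$ tame symbols. Lemma~\ref{lem:main}, applied to $\GS$ with $j=3$, yields
\[
\sum_qw_q\le2\rho_{s,i}\,n+O(n),\qquad \sum_qv_q=O(\mu_{s,i}\,n).
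\]
In an interval of length greater than one, every symbol is middle, and so is wild or tame.

\paragraph{Order $s=3$.} Such an interval is 2-sparse and has order 1, so its symbols are distinct. At most one of them is tame, because $2t=0$. Therefore
\[
|S|\le\sum_q(w_q+1)\le2n\alpha(n)+O(n).
\]

\paragraph{Orders $s\ge4$.} Put $\gamma_r=\max_{1\le k\le n}\lambda_r(k)/k$. In each interval of length greater than one, mark every entry that begins a run of the wild projection or of the tame projection. By Lemma~\ref{lem:classes}, $S_q$ receives at most $\gamma_{s-2}w_q+\gamma_{2t}v_q$ marks, and its first entry is marked. Cut $S_q$ just before each mark. Each piece uses at most one wild and one tame symbol, so it is an alternation and has length at most $s+1$. It follows that
\[
|S|=O\big(n\,(\gamma_{s-2}\,\rho_{s,i}+\gamma_{2t}\,\mu_{s,i})\big).
\]
Now apply Lemma~\ref{lem:solve}. Since $\gamma_2<2$ and $\gamma_3=O(i)$, the bound is $O(n2^i)$ for $s=4$ and $O(ni2^i)$ for $s=5$. For $s\ge6$, induction on $s$ shows that $\gamma_{s-2}$ and $\gamma_{2t}$ are $2^{O(i^{t-1})}$, so the bound is $n\cdot2^{i^t/t!+O(i^{t-1})}$. This proves all the upper bounds.

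\section{Lower Bounds}\label{sec:lower}

In this section blocks are shown in brackets, and we allow two liberties. At order 5, some entries are \emph{blanks}, which take up space in a block but are not symbols. At order 3, some entries lie outside all blocks.

\subsection{Composition and Shuffling}

Let $M$ have $N$ symbols and let $\beta$ be a block with $N$ entries. To form $M(\beta)$, number the symbols of $M$ in order of first appearance and replace the $k$th by the $k$th entry of $\beta$.

Let $U$ have $y$ blocks and let every block of $T$ have length $y$. To form the \emph{shuffle} $T\diamond U$, replace each block $[a_1\cdots a_y]$ of $T$ by a copy of $U$ on new symbols, with $a_r$ appended to the $r$th block of that copy. The blocks of $T\diamond U$ are these enlarged blocks.

Call a sequence \emph{tidy} if, whenever a symbol $b$ precedes a symbol $a$ in some block, no other block contains both and the projection onto $\{a,b\}$ has the form $a^*b^*[ba]\,b^*a^*$.

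\begin{lemma}\label{lem:shuffle}
If $U$ is tidy, so is $T\diamond U$. If $T$ and $U$ have order $s\ge4$, so does $T\diamond U$. The latter also holds for $s=3$ if the blocks of $T$ contain only first and last occurrences.
\end{lemma}

\begin{proof}
Two symbols of $T$ keep their projection and no longer share any block. Two symbols from one copy of $U$ are unaffected, and two from different copies form two runs. Finally, let $a$ come from $T$ and $b$ from a copy of $U$. At most one $a$ is inserted into that copy, so the projection has the form $a^*b^*a^*$ or $a^*b^*\,a\,b^*a^*$. The inserted $a$ ends its block, which gives tidiness. There are at most five runs, and at most four if the inserted $a$ is a first or last occurrence.
\end{proof}

\subsection{Sequences of Even Order and of Order 5}

Let $s=5$, or let $s\ge4$ be even. For $i\ge0$ set
\[
\kappa_{s,i}=2^{\binom{i+t-1}{t}}\quad(s\text{ even}),\qquad\kappa_{5,i}=(i-1)2^i+2.
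\]
Then $\kappa_{s,0}=1$ and $\kappa_{4,i}=2^i$. With $\kappa_{2,i}=2$, we have for $i\ge1$
\begin{equation}\label{eq:kappa}
\kappa_{s,i}=\kappa_{s-2,i}\,\kappa_{s,i-1}\quad(s\text{ even}),\qquad\kappa_{5,i}=\kappa_{4,i}+2(\kappa_{5,i-1}-1).
\end{equation}

We define a sequence $Z_s(i,j)$ made of blocks of length $j$, and write $B_s(i,j)$ for its block count. The starting points are
\[
Z_2(i,j)=[1\cdots j][j\cdots1],\qquad Z_s(0,j)=[1\cdots j],\qquad Z_s(i,1)=[1]^{\kappa_{s,i}}.
\]
For $i\ge1$ and $j\ge2$, put $y=B_s(i,j-1)$. Let $M=Z_{s-2}(i,y)$ if $s$ is even, let $M=Z_4(i,y)$ if $s=5$, and put $N=\|M\|$. Obtain $T$ from $Z_s(i-1,N)$ by replacing each block $\beta$ with
\[
M(\beta)\quad\text{if $s$ is even},\qquad\qquad M(\beta')\ \beta''\ \rev(\beta'')\quad\text{if } s=5.
\]
Here $\beta'$ is $\beta$ with everything except first occurrences blanked out, $\beta''$ is $\beta$ with its first occurrences blanked out, and $\rev$ denotes reversal. We cut $\beta''$ and $\rev(\beta'')$ into blocks of length $y$. This is possible because $N=yB_4(i,y)/2^i$, and $B_4(i,y)$ is by construction a multiple of $B_4(i,1)=2^i$. Finally, set
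\[
Z_s(i,j)=T\diamond Z_s(i,j-1).
\]

\begin{lemma}\label{lem:construct}
The sequence $Z_s(i,j)$ is tidy and has order $s$. Each symbol occurs $\kappa_{s,i}$ times, and at least a $2^{-i^2}$ fraction of the entries are not blank.
\end{lemma}

\begin{proof}
We use induction on $(s,i,j)$. The cases $i=0$ and $j=1$ are clear, and the multiplicities follow from~\eqref{eq:kappa}. By Lemma~\ref{lem:shuffle}, tidiness and order follow once $T$ is known to have order $s$.

Two symbols that share no block of $Z_s(i-1,N)$ keep their number of runs in $T$. If they share a block, then by tidiness their projection in $T$ has the form $a^*b^*Vb^*a^*$, where $V$ has replaced $[ba]$.
\begin{itemize}
\item Let $s$ be even. Then $V$ starts with $b$ and has at most $s-1$ runs. As $s-1$ is odd, $b^*Vb^*$ also has at most $s-1$ runs. The total is at most $s+1$.
\item Let $s=5$, with both occurrences in $[ba]$ first occurrences. For the same reason $Vb^*$ has at most five runs. Nothing precedes $V$, so the total is at most six.
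\item In the remaining cases $s=5$, and $V$ is $baab$ or has two runs. Then $b^*Vb^*$ has at most three runs, and the total is at most five.
\end{itemize}

Blanks arise only when $s=5$. Each entry of $Z_5(i-1,N)$ then yields $2^i+2$ entries of $T$, and a nonblank entry yields at least two nonblank ones. The nonblank fraction of $T$ is therefore at least $2^{-i}\cdot2^{-(i-1)^2}\ge2^{-i^2}$. The copies of $Z_5(i,j-1)$ meet this bound by induction.
\end{proof}

\subsection{Sequences of Order 3}\label{sec:three}

Put $Z_3(1,j)=Z_4(1,j)$, which has $2^j$ blocks. For $i\ge2$ put $Z_3(i,1)=[1]\,1^{2i-2}\,[1]$, which has two blocks. For $i,j\ge2$ put $y=B_3(i,j-1)$, and obtain $T$ from $Z_3(i-1,y)$ by replacing each block $\beta$ with
\[
\beta^{\rm l}\ \big[\rev(\beta^{\rm l})\ \beta^{\rm f}\big]\ \rev(\beta^{\rm f}).
\]
Here $\beta^{\rm f}$ and $\beta^{\rm l}$ are the subsequences of first and of last occurrences in $\beta$. Again set $Z_3(i,j)=T\diamond Z_3(i,j-1)$. Thus $B_3(i,j)=y\,B_3(i-1,y)\ge2^j$.

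\begin{lemma}\label{lem:three}
The sequence $Z_3(i,j)$ is tidy and has order 3, and each symbol occurs $2i$ times. Its blocks have length $j$ and contain exactly the first and last occurrences. It has at most $2i^2B_3(i,j)$ repeats.
\end{lemma}

\begin{proof}
The case $j=1$ is clear. The case $i=1$ follows from Lemma~\ref{lem:construct}, as each symbol occurs only twice and repeats occur only between blocks. Let $i,j\ge2$. The replacement adds two occurrences of each symbol, and the blocks of $T$ have length $y$ and contain exactly the first and last occurrences.

Consider two symbols that share a block of $Z_3(i-1,y)$ as $[ba]$. Their projection in $T$ has the form $baab\,b^*a^*$ if both occurrences are first, and $a^*b^*\,baab$ if both are last. If one is first and the other last, it has two runs. All other pairs keep their number of runs. So $T$ has order 3, and Lemma~\ref{lem:shuffle} applies.

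Let $r(i,j)$ be the number of repeats divided by $B_3(i,j)$. Replacing a block creates at most four repeats, and shuffling creates none. Hence
\[
r(i,j)\le r(i,j-1)+\frac{r(i-1,y)+4}{y}\le r(i,j-1)+\frac{2(i-1)^2+4}{2^{j-1}}.
\]
Since $r(i,1)<i$, summing over $j$ gives $r(i,j)\le i+2(i-1)^2+4\le2i^2$.
\end{proof}

\subsection{The Lower Bounds of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:size}
For each order $s\ge3$ constructed above, $B_s(i,j)\le A_{i+s}(16j)$.
\end{lemma}

\begin{proof}
In the base cases the block count is $1$, $2^j$, or $\kappa_{s,i}$. The last is at most $2^{2^{i+s}}\le A_{i+s}(5)$, because $A_k(3)\ge k$.

For the inductive step let $F=A_{i+s-1}$, and let $y_k$ be the result of applying $F$ to $y$ a total of $k$ times. Since $F(x)\ge2^x$, we have $y_{k+1}\ge2y_k$ and $y_{k+2}\ge3y_k^2$. Put $z=|M|$, or $z=N=y$ if $s=3$. By construction and induction,
\[
B_s(i,j)\le3z\,B_s(i-1,N)\le3z\,F(16N),\qquad N\le z\le y\,F(16y)\le y_5^2.
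\]
Thus $3z\le y_7$ and $F(16N)\le y_{12}$, so $B_s(i,j)\le y_{14}\le y_{16}$. As $y\le A_{i+s}(16j-16)$, we have $y_{16}\le A_{i+s}(16j)$.
\end{proof}

Let $n$ be large. Put $i=\alpha(n)-s-3$, $k=i+s$, and $j=2^{i^2+1}$, and let $n_0$ be the alphabet size of $Z_s(i,j)$. Since $A_{k+1}(3)\ge2^{A_k(3)}$, the numbers $A_k(3)$ grow at least like a tower, so $A_{k+1}(3)\ge16j+2$ for large $n$. Lemma~\ref{lem:size} then gives
\[
i\,n_0\le ij\,A_k(16j)\le A_k(16j)^2\le A_k(16j+2)\le A_k(A_{k+1}(3))=A_{k+2}(3)<n.
\]

Make $Z_s(i,j)$ 2-sparse by erasing its blanks and then shrinking every run to one entry. If $s\ge4$, the blocks hold on average at least $j2^{-i^2}=2$ nonblank entries, and each loses at most one of them. The remaining length is at least $\kappa_{s,i}\,n_0/2$. If $s=3$ then $B_3(i,j)=2n_0/j$, so at most $4i^2n_0/j\le n_0$ entries are lost. The remaining length is at least $(2i-1)n_0$.

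Now concatenate $\floor{n/n_0}$ copies on disjoint alphabets. Together they use at least $(1-1/i)n$ symbols, so
\[
\lambda_3(n)\ge(2i-1)(1-1/i)\,n,\qquad\lambda_s(n)=\Omega(\kappa_{s,i}\,n)\quad(s=5,\text{ or } s\ge4\text{ even}).
\]
Since $i=\alpha(n)-O(1)$ and $\binom{i+t-1}{t}\ge i^t/t!$, these are the required bounds. For odd $s\ge7$, use $\lambda_s(n)\ge\lambda_{s-1}(n)$ and note that $s$ and $s-1$ have the same $t$. This completes the proof of Theorem~\ref{thm:main}.

\section{Discussion and Open Problems}\label{sec:discussion}

Lemma~\ref{lem:nest} and Recurrence~\ref{rec:leaps} hold for arbitrary sequences. The first needs only that $\delta$ is monotone, and the second only that $\delta$ is compatible with restriction to an interval and with contraction. They may therefore be useful for other forbidden patterns on two symbols.

Theorem~\ref{thm:main} shows that $\lambda_s(n)/\lambda_{s-1}(n)=\Theta(\alpha(n))$ for $s=3$ and $s=5$. At larger odd orders this ratio is hidden by the error term in the exponent. Is it $\Theta(\alpha(n))$ for every odd $s\ge3$?

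\begin{thebibliography}{9}

\bibitem{ASS89} P.~K. Agarwal, M.~Sharir, and P.~Shor. Sharp upper and lower bounds on the length of general Davenport-Schinzel sequences. \emph{J. Combin. Theory Ser. A} 52:228--274, 1989.

\bibitem{DS65} H.~Davenport and A.~Schinzel. A combinatorial problem connected with differential equations. \emph{Amer. J. Math.} 87:684--694, 1965.

\bibitem{HS86} S.~Hart and M.~Sharir. Nonlinearity of Davenport-Schinzel sequences and of generalized path compression schemes. \emph{Combinatorica} 6(2):151--177, 1986.

\bibitem{Kla99} M.~Klazar. On the maximum lengths of Davenport-Schinzel sequences. In \emph{Contemporary Trends in Discrete Mathematics}, pages 169--178. AMS, 1999.

\bibitem{Niv10} G.~Nivasch. Improved bounds and new techniques for Davenport-Schinzel sequences and their generalizations. \emph{J. ACM} 57(3), 2010. arXiv:0807.0484.

\bibitem{Pet15a} S.~Pettie. Sharp bounds on Davenport-Schinzel sequences of every order. \emph{J. ACM} 62(5):36, 2015. arXiv:1204.1086.

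\bibitem{Pet15b} S.~Pettie. Three generalizations of Davenport-Schinzel sequences. \emph{SIAM J. Discrete Math.} 29(4):2189--2238, 2015. arXiv:1401.5709.

\bibitem{SA95} M.~Sharir and P.~K. Agarwal. \emph{Davenport-Schinzel Sequences and Their Geometric Applications}. Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
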